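\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\V{\mathrm{Var}}
\def\X{\boldsymbol{X}}
\def\one{\mathbf{1}}
\def\Iapp{\mathcal{I}_{\mathrm{app}}}
\def\lmax{\ell_{\mathrm{max}}}

\begin{document}

\title{A short proof of optimal detection with block structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weak signal in Gaussian noise is easier to detect when it is arranged in
blocks. Kou and Walther found the detection boundary for the case where the
number and the length of the blocks are powers of the sample size, and they
showed that structured versions of higher criticism, the Berk-Jones statistic
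and the other $\phi$-divergences attain it adaptively. We give a short,
self-contained proof. One application of Chebyshev's inequality establishes
the power of all these statistics in the sparse and the dense case together.
Doob's inequality controls the null distribution, and a truncated second moment
gives the lower bound. The argument also extends the dense case to every
$\phi$-divergence and improves the null bound for structured higher criticism.
One endpoint of the original statement has to be excluded: we show by example
that the divergences with index $s<1$ can miss a signal that consists of a
single block.
\end{abstract}

\section{Introduction}

Suppose that a small fraction of $n$ independent Gaussian observations have an
elevated mean. If these observations are few and scattered, then the mean must
be of order $\sqrt{\log n}$ to be detectable. If they form blocks, then
averaging within a block makes much smaller means visible.
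\citet{KW} quantified this gain in their \emph{multiple blocks model}. Their
main theorem says that certain multiscale goodness-of-fit statistics reach the
detection boundary without knowledge of the number or the length of the blocks.

This paper gives an elementary proof of that theorem, for the same statistics.
We also prove the two results on which it rests, the lower bound and the bound
on the null distribution. The main simplification is that the whole family of
divergences is bounded below by one simple quantity. It therefore suffices to
count the p-values below one fixed threshold and to look at one order statistic
whose rank is fixed in advance.

The theorem as printed in \citet{KW} includes a case in which it can fail,
namely a single block combined with a divergence of index $s<1$. We give a
counterexample for that case and prove the theorem in all others. Higher
criticism and the Berk-Jones statistic are not affected.

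\subsection{Review of earlier work}\label{review}

For blocks of length one the detection boundary is due to \citet{Ingster}.
\citet{DJ} showed that higher criticism and the Berk-Jones statistic attain it,
\citet{JW} extended this to the $\phi$-divergences, and \citet{CJJ} treated
higher criticism in the dense case. For independent observations,
\citet{Ditzhaus} and \citet{DW} give criteria for power one that involve a
single threshold and apply to all $\phi$-divergences. These are the closest
precedents for our power calculation, and our choice of threshold is that of
\citet{DJ}. Those papers calibrate the tests by limit theorems for the uniform
empirical process, which do not apply directly to the dependent p-values
considered here.

The approximating set of intervals comes from \citet{Walther} and \citet{RW}.
Splitting it into groups of disjoint intervals is an idea of \citet{KW}, and
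averaging over independent groups goes back to \citet{Hoeffding}; see also
\citet{Janson}. The product martingale that we use under the null hypothesis
is, after a change of parameter, the one with which \citet{Reeve} proves the
Dvoretzky-Kiefer-Wolfowitz-Massart inequality. The bound for the ratio of the
empirical to the true distribution function is due to \citet{Daniels}. For the
lower bound we use Ingster's method of truncating the likelihood ratio,
together with the familiar comparison of an overlap to a binomial variable, as
in \citet{Baraud}. Everything that we need from these sources is proved below.

\subsection{Organization of the paper and notation}

Section~\ref{model} describes the model and the lower bound.
Section~\ref{statistics} defines the statistics and bounds them under the null
hypothesis. Section~\ref{optimality} contains the main theorem and the
counterexample. Section~\ref{comparison} compares the argument with the
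original one, and Section~\ref{proofs} contains all proofs.
Theorems~\ref{lower}, \ref{null} and \ref{main} correspond to the theorems with
the same numbers in the December 2021 arXiv version of \citet{KW}.

An interval $I=(j,k]$ is a set of $|I|=k-j$ consecutive integers. We put
$\X(I)=\sum_{i\in I}X_i/\sqrt{|I|}$ and $p_I=\bar\Phi(\X(I))$, where
$\bar\Phi=1-\Phi$ is the standard normal tail. The symbol $L_n$ stands for any
positive quantity with $\log L_n=o(\log n)$, the symbol $c$ for any positive
constant, and $\asymp$ for equality up to constant factors. Throughout, $n$ is
assumed to be large. We use $\bar\Phi(x)\le e^{-x^2/2}$ for $x\ge0$, and
$\bar\Phi(\sqrt{2x\log n})=L_nn^{-x}$ for fixed $x>0$ (Mills' ratio).

\section{The multiple blocks model}\label{model}

We observe
\[
X_i=\mu\,\one_{I_1\cup\dots\cup I_m}(i)+Z_i,\qquad i=1,\dots,n,
\]
where the $Z_i$ are i.i.d.\ standard normal and $I_1,\dots,I_m$ are disjoint
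intervals of length $b$. Here
\[
b\asymp n^{\alpha},\qquad m\asymp n^{1-\alpha-\beta},\qquad
0\le\alpha<1,\qquad 0<\alpha+\beta\le1 .
\]
The problem is to test $H_0:\mu=0$ against $H_1:\mu=\mu(n)>0$. We write $\P_0$
and $\P_1$ for the two distributions and abbreviate $\gamma=1-\alpha$, so that
$\beta\le\gamma$. The strength of a block is $a=\mu\sqrt b$, and it is
calibrated by
\begin{equation}\label{calibration}
a=\begin{cases}
\sqrt{2r\log n},\ r>0,&\text{if }\beta>\gamma/2\quad\text{(sparse case)},\\
n^r&\text{if }\beta<\gamma/2\quad\text{(dense case)}.
\end{cases}
\end{equation}

\subsection{The detection boundary}

In both cases the boundary is
\[
\rho^*=\rho^*(\alpha,\beta)=\begin{cases}
\beta-\gamma/2&\text{if }\beta<3\gamma/4,\\
(\sqrt\gamma-\sqrt{\gamma-\beta})^2&\text{if }\beta\ge3\gamma/4.
\end{cases}
\]
It enters the proofs as the unique zero of the continuous and strictly
increasing function
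\begin{equation}\label{xi}
\xi(r)=\begin{cases}
r-\beta+\gamma/2&\text{if }r\le\gamma/4,\\
\gamma-\beta-(\sqrt\gamma-\sqrt r)^2&\text{if }\gamma/4\le r\le\gamma.
\end{cases}
\end{equation}

\begin{theorem}\label{lower}
Let $(I_1,\dots,I_m)$ be uniformly distributed, either over all $m$-tuples of
disjoint intervals of length $b$ or over those whose endpoints are multiples of
$b$. If $r<\rho^*$, then the total variation distance between $\P_0$ and $\P_1$
tends to $0$. Hence the smallest possible sum of the Type I and Type II error
probabilities tends to $1$.
\end{theorem}

\section{The structured statistics and their null distribution}
\label{statistics}

We recall the definitions of \citet{KW}. For
$\ell=0,\dots,\lmax=\lceil\log_2(n/8)\rceil$ let
\[
\epsilon_\ell=\frac1{6\sqrt{\log_2(n/2^{\ell-1})}},\qquad
d_\ell=\lceil\epsilon_\ell2^{\ell-1}\rceil .
\]
The collection $\Iapp(\ell)$ consists of the intervals in $(0,n]$ whose
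endpoints are multiples of $d_\ell$ and whose length lies in
$(2^{\ell-1},2^\ell]$. Put
\[
n_\ell=\#\Iapp(\ell),\qquad w_\ell=\frac{n}{2^\ell n_\ell}.
\]
Once a level $\ell$ is fixed, $p_{(1)}<\dots<p_{(n_\ell)}$ denote the ordered
p-values $p_I$, $I\in\Iapp(\ell)$. Almost surely there are no ties.

For $s\in[-1,2]$ the divergence of \citet{JW} is
\[
K_s(u,v)=v\,\phi_s\Bigl(\frac uv\Bigr)
 +(1-v)\,\phi_s\Bigl(\frac{1-u}{1-v}\Bigr),
\]
where $\phi_s(1)=\phi_s'(1)=0$ and $\phi_s''(x)=x^{s-2}$. The
\emph{structured $\phi$-divergence} is
\[
sS_n(s)=\max_{0\le\ell\le\lmax}\ \max_{1\le i\le n_\ell/2}\
w_\ell\,n_\ell\,K_s\Bigl(\frac i{n_\ell},p_{(i)}\Bigr)
\one\Bigl(p_{(i)}<\frac i{n_\ell}\Bigr).
\]
Two members of the family are of special interest. Since
\[
K_1(u,v)=u\log\frac uv+(1-u)\log\frac{1-u}{1-v},\qquad
K_2(u,v)=\frac{(u-v)^2}{2v(1-v)},
\]
the \emph{structured Berk-Jones statistic} is $sBJ_n=sS_n(1)$, and the positive
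part of \emph{structured higher criticism} is $sHC_n^+=\sqrt{2\,sS_n(2)}$.

\begin{theorem}\label{null}
Under $H_0$ we have $\P_0(sBJ_n>3\log\log n)\to0$ and
\[
\sup_{s\in[-1,2]}sS_n(s)=O_p(\log^2n\,\log\log n).
\]
In particular, $sHC_n^+=O_p(\log n\,\sqrt{\log\log n})$.
\end{theorem}

The last bound improves on the rate $O_p(\log^2n)$ of \citet{KW}, who left open
whether an improvement is possible. By the theorem, the test that rejects for
$sS_n(s)>\kappa_n(s)$ has a Type I error probability tending to $0$, where
\[
\kappa_n(1)=3\log\log n,\qquad \kappa_n(s)=\log^3n\quad(s\ne1).
\]

\section{Optimality of the structured statistics}\label{optimality}

\begin{theorem}\label{main}
Consider the sparse or the dense case of (\ref{calibration}), with $r>\rho^*$.
Let $s\in[-1,2]$ if $\alpha+\beta<1$, and let $s\in[1,2]$ if $\alpha+\beta=1$.
Then
\[
\P_1\bigl(sS_n(s)>\kappa_n(s)\bigr)\to1,
\]
uniformly in the locations of the blocks. In particular, $sHC_n$ and $sBJ_n$
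have asymptotic power $1$ whenever $r>\rho^*$.
\end{theorem}

The exact critical value for a fixed significance level is eventually at most
$\kappa_n(s)$, so the conclusion holds for that test as well. In the dense case
\citet{KW} state the theorem for $sHC_n$ only. In the sparse case their
statement also includes $s<1$ with $\alpha+\beta=1$. The next result shows that
it is false in that generality.

\begin{proposition}\label{counter}
Let $b=m=1$, so that $\alpha=0$, $\beta=1$ and $\rho^*=1$, and let the signal
be at a uniformly distributed location. Let $1<r<4/3$ and $s\in[-1,1)$. If
$\P_0(sS_n(s)>c_n)\to0$, then $\liminf_n\P_1(sS_n(s)\le c_n)\ge1/e$.
\end{proposition}

Power tending to $1$ at every fixed level would, by a diagonal argument, yield
critical values for which both error probabilities vanish. The proposition
rules this out. The cause is that $\phi_s(x)/x$ is bounded on $[1,\infty)$ when
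$s<1$, so one p-value contributes a bounded amount however small it is. We
expect the same failure for $\alpha>0$, $\alpha+\beta=1$ and $s<1$, but we
prove it only for $\alpha=0$. The argument of \citet{KW} does not cover these
parameters either: for $s\neq2$ it treats the range $r<1-\alpha$, while here
$\rho^*=1-\alpha$.

\section{Comparison with the original proof}\label{comparison}

To bound the null distribution, \citet{KW} combine a boundary crossing
inequality for Brownian motion, exponential inequalities for the empirical
process and the Hungarian construction. We use Doob's maximal inequality, which
bounds the Berk-Jones statistic directly. The other statistics follow from the
pointwise inequality $K_s\le9(u/v)K_1$.

Their power calculation treats higher criticism in two sparse regimes and then
in the dense regime, and it keeps track of the random range
$[p_{(1)},p_{(n_\ell/2)}]$. The other divergences require two further cases, a
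comparison lemma of \citet{JW} and a uniform ratio limit theorem. We replace all
of this by $K_s(u,v)\ge(u-v)^2/(2u)$. The denominator in this bound is the
observed frequency, which matches the variance of the count under the
alternative. As a result, the same quantity governs both Chebyshev's inequality
and the size of the statistic, and it makes no difference whether the count is
dominated by signal or by noise. Only the endpoint $\alpha+\beta=1$ needs a few
separate lines.

Finally, they deduce the lower bound from the known result for blocks of length
one by placing the blocks on a grid. We prove it directly, with or without a
grid.

\section{Proofs}\label{proofs}

\subsection{Some basic results}

\begin{lemma}\label{divergence}
For $s\in[-1,2]$ and $0<v<u\le1/2$,
\[
\frac{(u-v)^2}{2u}\ \le\ v\phi_s\Bigl(\frac uv\Bigr)\ \le\ K_s(u,v)\ \le\
v\phi_s\Bigl(\frac uv\Bigr)+8(u-v)^2\ \le\ \frac{9(u-v)^2}{2v}.
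\]
In particular, $K_s(u,v)\le9(u/v)K_1(u,v)$.
\end{lemma}

\begin{proof}
For $x\ge1$ we have $x^{-3}\le\phi_s''(x)\le1$, and integrating twice gives
$(x-1)^2/(2x)\le\phi_s(x)\le(x-1)^2/2$. For $1/2\le x\le1$ we have
$0\le\phi_s''(x)\le8$, hence $0\le\phi_s(x)\le4(x-1)^2$. Apply these bounds at
$x=u/v$ and at $x=(1-u)/(1-v)$, and use $v\le1/2$.
\end{proof}

The geometry of the intervals enters only through the following lemma.

\begin{lemma}\label{geometry}
\begin{itemize}
\item[(i)] Each $\Iapp(\ell)$ can be partitioned into $\chi_\ell$ groups of
pairwise disjoint intervals, where $\chi_\ell=O(\log n)$ uniformly in $\ell$
and $1/2\le w_\ell\chi_\ell\le4/3$.
\item[(ii)] Fix $\delta\in(0,1)$. There are a level $\ell$ and a positive
integer $k=O(\sqrt{\log n})$ such that each block contains $k$ members of
$\Iapp(\ell)$ of length at least $(1-\delta)b$, and
\[
n_\ell=L_nn^\gamma,\qquad w_\ell=L_n,\qquad w_\ell k\ge c/\sqrt{\log n}.
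\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $d=d_\ell$. The possible lengths $h$ are the multiples of $d$ in
$(2^{\ell-1},2^\ell]$. Sort the intervals of length $h$ by their left endpoint
modulo $h$. This gives $h/d$ groups of disjoint intervals, which together have
between $(n-h)/d$ and $n/d$ members. Since $2^\ell\le n/4$, the average size of
these groups lies between $n/h-1\ge\frac34n2^{-\ell}$ and
$n/h\le2n2^{-\ell}$. The same bounds then hold for the overall average
$n_\ell/\chi_\ell$, which is the claim about $w_\ell\chi_\ell$. Moreover,
$\chi_\ell\le(2^\ell/d)^2\le4\epsilon_\ell^{-2}=O(\log n)$.

(ii) If $\alpha=0$, take $\ell$ with $2^{\ell-1}<b\le2^\ell$. Then $d_\ell=1$,
each block belongs to $\Iapp(\ell)$, and $\chi_\ell\le4^\ell$ is bounded, so
$k=1$ will do. If $\alpha>0$, take $\ell$ with
$2^{\ell-1}<(1-\delta/2)b\le2^\ell$. Then $d_\ell\asymp b/\sqrt{\log n}$, and
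some possible length $h$ is within $d_\ell$ of $(1-\delta/2)b$. An interval of
this length fits into a block in at least
$k=\lfloor(b-h)/d_\ell\rfloor\asymp\sqrt{\log n}$ grid positions. In both cases
$2^\ell\asymp b$, and the three displayed relations follow from (i).
\end{proof}

\subsection{Proofs for Section~\ref{model}}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $S=(I_1,\dots,I_m)$ and let $S'=(I_1',\dots,I_m')$ be an independent copy.
Conditionally on $S'$ and on the other blocks of $S$, the probability that
$I_g$ meets a block of $S'$ is at most $\omega=4mb/n$. Indeed, we may assume
$\omega\le1$. Then $I_g$ is uniform on at least $n-2mb\ge n/2$ positions, of
which at most $2mb$ meet $S'$. On the grid these two numbers are $n/(2b)$ and
$m$. Note that $m\omega\asymp n^{\gamma-2\beta}$.

The likelihood ratio is $\Lambda=\E_S\prod_g\exp(a\X(I_g)-a^2/2)$. For a level
$\tau\le\infty$ define
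\[
Y(I)=e^{a\X(I)-a^2/2}\,\one(\X(I)\le\tau),\qquad
\tilde\Lambda=\E_S\prod_gY(I_g)\le\Lambda .
\]
Then $\E_0Y(I)=\Phi(\tau-a)$ and $\E_0Y(I)^2=e^{a^2}\Phi(\tau-2a)$. Let $B$ be
the maximum of the latter number and $1$.

Let $A$ be the number of blocks of $S$ that meet $S'$, and define $A'$
symmetrically. A block that is not counted in $A$ or $A'$ is disjoint from all
the others, so its factor $Y$ is independent of the rest and has mean at most
$1$. The Cauchy-Schwarz inequality for the remaining factors gives
\[
\E_0\Bigl[\prod_gY(I_g)\prod_gY(I_g')\Bigr]\le B^{A/2}B^{A'/2}
\le\tfrac12\bigl(B^A+B^{A'}\bigr).
\]
Averaging over $S$ and $S'$, one block of $S$ at a time, we obtain
\[
\E_0\tilde\Lambda^2\le\E B^A\le\bigl(1+\omega(B-1)\bigr)^m,\qquad
\E_0\tilde\Lambda=\Phi(\tau-a)^m\ge1-m\bar\Phi(\tau-a).
\]
It suffices to show that $m\omega(B-1)\to0$ and $m\bar\Phi(\tau-a)\to0$. For
then $\E_0(\tilde\Lambda-1)^2\to0$ and $\E_0(\Lambda-\tilde\Lambda)\to0$, so
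that $\E_0|\Lambda-1|\to0$.

Let $\xi=\xi(r)$, which is negative. If $r\le\gamma/4$, which includes the
dense case, take $\tau=\infty$. Under either calibration
$B-1=e^{a^2}-1=O(n^{2r})$, so $m\omega(B-1)=O(n^{2\xi})$. If $r>\gamma/4$, take
$\tau=\sqrt{2\gamma\log n}$, which lies between $a$ and $2a$. Then
$m\bar\Phi(\tau-a)=O(n^\xi)$ and
\[
B-1\le n^{2r-(2\sqrt r-\sqrt\gamma)^2}=n^{\gamma-2(\sqrt\gamma-\sqrt r)^2},
\]
so again $m\omega(B-1)=O(n^{2\xi})$.
\end{proof}

\subsection{Proofs for Section~\ref{statistics}}

\begin{proof}[Proof of Theorem~\ref{null}]
If $U$ is uniform on $(0,1)$, then $\one(U\le t)/t$ is a martingale with mean
$1$ as $t$ decreases from $1$ to $0$, because $U$ is uniform on $(0,t]$ given
$U\le t$. The p-values in a group $G$ of Lemma~\ref{geometry}(i) are
independent and uniform. Therefore, for $0\le\theta<1$,
\[
M_{G,\theta}(t)=\prod_{I\in G}\Bigl(1-\theta+\theta\,\frac{\one(p_I\le t)}t\Bigr)
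\quad\text{and}\quad
R_G(t)=\frac1{\#G}\sum_{I\in G}\frac{\one(p_I\le t)}t
\]
are nonnegative martingales with mean $1$. They are right-continuous in $t$, so
by Doob's maximal inequality each of the suprema $M^*_{G,\theta}$ and $R_G^*$
over $t\in(0,1)$ exceeds $x$ with probability at most $1/x$.

Put $\lambda=0.95$ and $\Theta=\{\lambda^j:j\ge1,\ \lambda^j\ge n^{-2}\}$. The
tail bound gives $\E_0(M^*_{G,\theta})^\lambda\le1/(1-\lambda)$. There are
$O(\log n)$ levels and $O(\log n)$ values of $\theta$, so
\[
W=\sum_\ell\sum_{\theta\in\Theta}\frac1{\chi_\ell}
\sum_{G\text{ at level }\ell}(M^*_{G,\theta})^\lambda
\qquad\text{satisfies}\qquad\E_0W=O(\log^2n).
\]

Consider a term of $sBJ_n$. Write $N=n_\ell$, $u=i/N\le1/2$ and $v=p_{(i)}<u$.
If $u-v\le1/(2N)$, then $v\ge u/2$ and $NK_1(u,v)\le Nu(u-v)/v\le1$, so the
term is at most $w_\ell\le4/3$. Otherwise consider
\[
f(\theta)=\sum_G\log M_{G,\theta}(v)
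=i\log\Bigl(1-\theta+\frac\theta v\Bigr)+(N-i)\log(1-\theta).
\]
This function is concave, with $f(0)=0$ and $f(\theta^*)=NK_1(u,v)$ for
$\theta^*=(u-v)/(1-v)$. Since $1/(2N)\le\theta^*\le1/2$ and $N=O(n\log n)$,
some $\theta\in\Theta$ lies in $[\lambda\theta^*,\theta^*]$, and concavity gives
$f(\theta)\ge\lambda NK_1(u,v)$. By the inequality of arithmetic and geometric
means,
\[
\exp\Bigl(\frac{\lambda^2NK_1(u,v)}{\chi_\ell}\Bigr)
\le\prod_G(M^*_{G,\theta})^{\lambda/\chi_\ell}\le W .
\]
As $w_\ell\le4/(3\chi_\ell)$, we have shown that
$sBJ_n\le\frac43\max(1,\lambda^{-2}\log W)$. Since $9\lambda^2/4>2$, Markov's
inequality yields
\[
\P_0(sBJ_n>3\log\log n)\le\P_0\bigl(W>(\log n)^{9\lambda^2/4}\bigr)\to0 .
\]

In every term, $u/v$ is a weighted average of the $R_G(v)$. It is therefore at
most the maximum $R$ of $R_G^*$ over all $O(\log^2n)$ groups at all levels, and
$R=O_p(\log^2n)$ by the union bound. Lemma~\ref{divergence} gives
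$sS_n(s)\le9R\cdot sBJ_n$ for all $s$, which completes the proof.
\end{proof}

\subsection{Proofs for Section~\ref{optimality}}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix the locations of the blocks. None of the bounds below depends on them.

\smallskip
\emph{The case $\beta<\gamma$.} Here $\rho^*<\gamma$, and $\rho^*<0$ in the
dense case. Choose $r_0$ with $\rho^*<r_0<\min(r,\gamma)$, and with $r_0<0$ in
the dense case. Then $\xi=\xi(r_0)>0$. Let $a_0$ be given by
(\ref{calibration}) with $r_0$ in place of $r$, and fix $\delta$ so small that
$a\sqrt{1-\delta}\ge a_0$. Take the level of Lemma~\ref{geometry}(ii) and write
$N,w,\chi$ for $n_\ell,w_\ell,\chi_\ell$. At least $m$ of the $N$ intervals have
$\E_1\X(I)\ge a_0$, and all of them have $\E_1\X(I)\ge0$.

In the sparse case put $q=\min(4r_0,\gamma)$ and $z=\sqrt{2q\log n}$. In the
dense case put $q=0$ and $z=1$. In both cases $z>a_0$ and $q\le\gamma$. Let
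$t=\bar\Phi(z)$ and let $C$ be the number of p-values at this level that are at
most $t$. Then
\[
\E_1C\ge Nt+D,\qquad\text{where }D=m\bigl(\bar\Phi(z-a_0)-\bar\Phi(z)\bigr).
\]
The count $C$ is a sum of $\chi$ counts of independent events, one for each
group, so the Cauchy-Schwarz inequality gives $\V_1C\le\chi\,\E_1C$.

In the sparse case $D=L_nn^{\gamma-\beta-(\sqrt q-\sqrt{r_0})^2}$ by Mills'
ratio, and in the dense case $D\asymp ma_0\asymp n^{\gamma-\beta+r_0}$. In view
of (\ref{xi}), both cases can be written as
\[
Nt=L_nn^{\gamma-q},\qquad D=L_nn^{\xi+(\gamma-q)/2}.
\]
Because $q\le\gamma$, it follows that
\[
Q:=\frac{D^2}{Nt+D}\ \ge\ \frac12\min\Bigl(\frac{D^2}{Nt},\,D\Bigr)\ \ge\
L_nn^\xi .
\]

Now take the rank $i=\lfloor Nt+D/2\rfloor$. Since $D\to\infty$ and
$Nt+D\le N\bar\Phi(z-a_0)\le N/2$, we have $Nt+D/3\le i\le N/2$. The function
$x/(x-i)^2$ is decreasing for $x>i$, so Chebyshev's inequality gives
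\[
\P_1(C<i)\le\frac{\chi\,\E_1C}{(\E_1C-i)^2}
\le\frac{\chi\,(Nt+D)}{(D/2)^2}=\frac{4\chi}Q\to0 .
\]
If $C\ge i$, then $p_{(i)}\le t<i/N$, and Lemma~\ref{divergence} shows that for
every $s\in[-1,2]$
\[
sS_n(s)\ \ge\ w\,\frac{(i-Nt)^2}{2i}\ \ge\ \frac{wQ}{18}\ \ge\ L_nn^\xi\ >\
\kappa_n(s).
\]

\smallskip
\emph{The case $\beta=\gamma$.} Here $r>\rho^*=\gamma$. Choose $\delta$ and $q$
with $\gamma<q<(1-\delta)r$, and take $\ell$ and $k$ from
Lemma~\ref{geometry}(ii). Each of the $k$ intervals inside $I_1$ has
$\E_1\X(I)\ge\sqrt{2(1-\delta)r\log n}$, so
$\P_1(\X(I)<\sqrt{2q\log n})\le n^{-c}$. By the union bound,
$p_{(k)}\le n^{-q}$ with probability tending to $1$. On this event
$x=k/(n_\ell\,p_{(k)})\ge L_nn^{q-\gamma}$. Since $k\le n_\ell/2$,
Lemma~\ref{divergence} gives
\[
sS_n(s)\ \ge\ w_\ell k\,\frac{\phi_s(x)}x\ \ge\
\frac c{\sqrt{\log n}}\,\frac{\phi_s(x)}x .
\]
As $x\to\infty$, the ratio $\phi_s(x)/x$ is of order $\log x$ for $s=1$ and of
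order $x^{s-1}$ for $s>1$. The right side is therefore at least
$c\sqrt{\log n}$ for $s=1$ and at least $n^c$ for $s>1$. In both cases it
exceeds $\kappa_n(s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
Let $J$ be the location of the signal. Write $sS_n(s)=\max(T_0,T_+)$, where
$T_0$ is the maximum at level $0$ and $T_+$ is the maximum over the other
levels. Level $0$ consists of the $n$ single points, and $w_0=1$.

The function $K_s(u,\cdot)$ is convex and minimal at $u$, so $T_+$ is
nondecreasing in each $\X(I)$. On the event $1<J<n$, replace the mean $\mu$ at
$J$ by the mean $\mu/2$ at each of $J-1,J,J+1$, and keep the noise. This does
not decrease $\X(I)$ for any interval with $|I|\ge2$, so it does not decrease
$T_+$. The new signal is a uniformly placed block with $b=3$ and
$a^2=2(3r/4)\log n$, where $3r/4<1=\rho^*$. By Theorem~\ref{lower},
\[
\P_1(T_+>c_n)\le\P_0(T_+>c_n)+o(1)\to0 .
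\]

We turn to level $0$. For fixed $i\ge2$ the event $p_{(i)}\le1/n$ has a positive
limiting probability under $H_0$, and it implies $T_0\ge(i-1)^2/(2i)$ by
Lemma~\ref{divergence}. Hence $c_n\to\infty$. For $x\ge1$ we have
$\phi_s'(x)\le1/(1-s)$, so the same lemma bounds the term of rank $1$ in $T_0$
by $1/(1-s)+8/n$, which is less than $c_n$.

Let $F$ be the event that exactly one of the $n$ p-values is at most $1/n$ and
that all terms of rank $i\ge2$ in $T_0$ are at most $c_n$. Then $F$ implies
$T_0\le c_n$, and $\P_0(F)\ge(1-1/n)^{n-1}-o(1)$. Let $\pi_n$ be the probability
that $n-1$ independent uniform variables all exceed $1/n$ and, placed at the
ranks $2,\dots,n$, give terms that are at most $c_n$. Then
$\P_0(F)=n\cdot n^{-1}\pi_n=\pi_n$. Since $r>1$, we also have
\[
\P_1(F)\ge\P_1\bigl(\bar\Phi(X_J)\le1/n\bigr)\,\pi_n=(1-o(1))\,\pi_n .
\]
Thus $\P_1(T_0\le c_n)\ge1/e-o(1)$. Together with the bound for $T_+$ this
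proves the claim.
\end{proof}

\end{document}
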